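# Unipotent orbits and the local intertwining relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heiermann has shown that, if a generic supercuspidal representation has the same Langlands-Shahidi $\gamma$-factors as its parameter, then so do the generic representations supported on it. Under this hypothesis and a compatibility with the Weyl group, we prove a functional equation for the intertwining operators of all representations with this support, generic or not. Its local coefficient is the Artin factor. We deduce Arthur's local intertwining relation for these representations, for every quasi-split group and for tempered as well as non tempered Arthur parameters, the packets being those of Vogan. For the principal series the results are unconditional.

&nbsp;

Let $F$ be a non archimedean local field of characteristic $0$ and $G$ the group of $F$-points of a quasi-split connected reductive group. Let $P_1=M_1U_1$ be a standard parabolic subgroup, $\sigma$ an irreducible unitary generic supercuspidal representation of $M_1$, and $\psi_\sigma:W_F\to{}^LM_1$ a bounded elliptic admissible homomorphism. We make two assumptions, both part of the conjectural local Langlands correspondence for $\sigma$.

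(A) *For every reduced root $\beta$ of $A_{M_1}$ and every $i$, one has $\gamma(s,\sigma,r_{\beta,i},\psi_F)=\gamma(s,r_{\beta,i}\circ\psi_\sigma,\psi_F)$.*

(B) *The classes of $\sigma$ and $\psi_\sigma$ have the same stabilizer $W$ in $N_G(M_1)/M_1$.*

Let $P=MU$ be a parabolic subgroup containing $P_1$. Heiermann [H2] attaches a parameter $\psi_\pi$ to each irreducible representation $\pi$ of $M$ supported on a twist of $\sigma$. He proves in [H3, 3.2, 3.3] that (A) gives the equality of the local factors of $\pi$ and $\psi_\pi$ when $\pi$ is generic. In terms of operators, this describes how the intertwining operators, normalized by Artin factors, act on the Whittaker functional. For non generic $\pi$, the factors in [H3, §4] are by definition those of another representation. Their equality with the Artin factors therefore leaves the operators of $\pi$ itself undetermined.

We determine these operators. To a Langlands or Arthur parameter $\psi$ of $M$ we attach representations $\Pi^M_\psi$ and $\Pi^G_\psi$. Every irreducible $\pi$ as above embeds in $\Pi^M_{\psi_\pi}$. Theorem **3.4** provides holomorphic families of $G$-maps $j_P$ from $i_P^G\Pi^M_\psi$ to $\Pi^G_\psi$, such that
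$$j_{P'}\circ R_{P'|P}=j_P .$$
Here $R_{P'|P}$ is normalized by the Artin $L$- and $\epsilon$-factors of $\psi$. The Whittaker coefficient of this equation is the identity of local coefficients given by [H3].

For an Arthur parameter with centralizer $S_\psi$, one has $\Pi^G_\psi=\bigoplus\pi\otimes\rho_\pi$. Here $\pi$ runs over the members of Vogan's packet [V], [CFMMX] which are supported on a twist of $\sigma$, and $\rho_\pi$ is a representation of $\pi_0(S_\psi)$. Our main result (**3.4** and **3.6**) is the following.

**Theorem:** *Assume (A) and (B). Let $\psi:W_F\times \mathrm{SL}_2(\mathbb C)\times \mathrm{SL}_2(\mathbb C)\to{}^LM$ be an Arthur parameter with $\psi|_{W_F}=\psi_\sigma$. Then the normalized intertwining operators are holomorphic and invertible at $\Pi^M_\psi$. There is an isomorphism*
$$i_P^G\Pi^M_\psi\simeq\bigoplus_\pi\pi\otimes\rho_\pi$$
*which, for every $u\in S_\psi$ normalizing ${}^LM$, carries the normalized self-intertwining operator $R_P(u)$ to $\bigoplus 1\otimes\rho_\pi(u)$.*

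This is the relation conjectured by Arthur [A1, §7], with no undetermined sign, for the part of the packet supported on $\sigma$. For classical groups, with packets defined by endoscopy, the relation is proved in [A2], [Mo], [AGIKMS] with the help of the trace formula. For a general group, the earlier results known to us concern tempered parameters: the unitary principal series [KeSh], and the action on the generic constituent [Sh]. The packets of $\mathrm{GL}_n$ are determined in [CR]. Under assumptions close to ours, [HSX] embeds generic Bernstein blocks in a category of coherent sheaves, and [Ch] studies intertwining operators on that side.

Our proof is local and uses no classification. It starts from the Hecke algebras computed by Solleveld and Lusztig. Comparing two categories through a functor which is faithful on projectives is Soergel's method. Viewing an intertwining operator as the quotient of two hyperbolic restrictions goes back to [MO] and [Na]. For Langlands parameters, the sufficient condition for $j_P$ to be invertible is a form of the induction theorem of [KL].

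The last section gives unconditional cases and a twisted version, and says what is left open.

## 1. Notations and preliminaries:

**1.1.** We normalize class field theory as in [H3], and fix an $F$-pinning of $G$ and a non trivial additive character $\psi_F$. They define a Whittaker datum for every standard Levi subgroup $M$, and "generic" refers to it. Let $\mathrm{Wh}$ be the exact functor of twisted coinvariants.

Denote by $\tilde w$ the Tits representative of a Weyl group element $w$, and put $\ell(\tilde w)f(g)=f(\tilde w^{-1}g)$. Let $\mathcal P(M)$ be the set of parabolic subgroups with Levi factor $M$. For $P'\in\mathcal P(M)$, let $w_{P'}$ be the element which makes $P'$ standard and keeps the positive roots of $M$ positive. Then $\tilde w_{P'}$ respects the pinnings of the Levi factors.

The Jacquet integral, preceded by $\ell(\tilde w_{P'})$, is an isomorphism
$$\Omega_{P'}:\mathrm{Wh}(i_{P'}^G\pi)\to \mathrm{Wh}(\pi),$$
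natural in $\pi$ [CS].

For $\zeta\in a^*_{M,\mathbb C}$ we write $\pi_\zeta=\pi\otimes\chi_\zeta$, and $\phi_\zeta=\phi\,|\cdot|^\zeta$ for a parameter $\phi$.

**1.2.** From now on $M\supseteq M_1$ is standard. Let $P\in\mathcal P(M)$ be standard and $P'=MU'$ arbitrary. Denote by $r_{P'}$ the adjoint representation on $Lie({}^LU')$, and by $r$ the one on $Lie({}^LU)\cap Lie({}^L\overline{U'})$.

Let $J_{P'|P}$ be the standard intertwining operator and $\kappa$ the product of Langlands constants attached to $w_{P'}$. For these and for the measures we follow [AGIKMS, §§1-2].

Shahidi's formula for the local coefficient [Sh, 3.5], its multiplicativity and (A) give, on the representation induced from $i^M_{P_1\cap M}\sigma_\lambda$,
$$\Omega_P=C(\lambda)\,\Omega_{P'}\circ J_{P'|P},\qquad C(\lambda)=\kappa^{-1}\gamma(0,r\circ\psi_{\sigma,\lambda},\psi_F).\tag{1.2.1}$$

Let $\phi:W_F\times\mathrm{SL}_2(\mathbb C)\to{}^LM$ have semisimplification $\psi_{\sigma,\nu}$. The normalized operator on $i_P^G\pi_\zeta$ is
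$$R_{P'|P}(\zeta)=\kappa^{-1}\,\epsilon(0,r\circ\phi_\zeta,\psi_F)\,\frac{L(1,r\circ\phi_\zeta)}{L(0,r\circ\phi_\zeta)}\,J_{P'|P}(\pi_\zeta).$$
As $\gamma$-factors depend only on the semisimplification, this reads
$$R_{P'|P}(\zeta)=\frac{L(1,\tilde r_{P'}\circ\phi_\zeta)}{L(1,\tilde r_{P}\circ\phi_\zeta)}\,C(\nu+\zeta)\,J_{P'|P}(\pi_\zeta).\tag{1.2.2}$$

**1.3.** Let $H$ be the centralizer of $\psi_\sigma$ in $\widehat G$, and $\mathfrak h$ its Lie algebra. Let $T_M$ be the identity component of $Z(\widehat M)^{W_F}$. Its Lie algebra is $\mathfrak t_M=a^*_{M,\mathbb C}$.

The torus $T=T_{M_1}$ is maximal in $H^\circ$ [H2, 4.2], and $N_H(T)/Z_H(T)=W$ by (B). Let $R$ be the root system of $(H^\circ,T)$, $R^+$ the positive system given by $P_1$, and $\Gamma$ the stabilizer of $R^+$ in $W$.

By [H3, (1.3.2) and 2.3], the rank one function $\mu^{M_\beta}(\sigma_\lambda)$ behaves as follows for real $\lambda$. If some $\alpha\in R$ is proportional to $\beta^\vee$, its zeros are given by $\alpha(\lambda)=0$ and its poles by $\alpha(\lambda)=\pm1$. Otherwise it has neither. The corresponding intertwining operator is regular wherever $\mu^{M_\beta}$ does not vanish [H4, §1].

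**1.4.** Fix a real $\nu\in a^*_{M_1}$, with stabilizer $W_\nu$ in $W$. Let $S_\lambda$ be the completion of $\mathbb C[\mathfrak t]$ at $\lambda$. Put $S=S_\nu$ and $\mathcal Z_G=S^{W_\nu}$.

Consider the representations of $G$ of finite length whose constituents have cuspidal support $\sigma_\nu$. For $Q\in\mathcal P(M_1)$, put
$$I_Q=\varprojlim\ i_Q^G(\sigma\otimes S/\mathfrak m^n),$$
where $M_1$ acts on $S$ by the universal character $\chi_\lambda$. By second adjointness, these pro-objects are projective and generate the category. Each $\mathrm{Wh}(I_Q)$ is free of rank one over $S$.

We denote by $\mathcal R(G)$ the category of quotients of finite sums of the $I_Q$. Exact functors are extended to it by passing to the limit. The same notations apply to $M$, with $Q$ a parabolic subgroup of $M$.

Let $\mathcal O$ be the ring of formal power series in $\zeta\in\mathfrak t_M$. For $\pi\in\mathcal R(M)$ of finite length, the formal family $\pi_\zeta=\pi\otimes\mathcal O$ lies in $\mathcal R(M)$.

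**1.5.** Put $Z=Z_H(\nu)$, with Lie algebra $\mathfrak z$, and
$$V=\{X\in\mathfrak h\mid[\nu,X]=X\}.$$
The group $Z$ has finitely many orbits on $V$.

Translating by $\nu$, we identify the completion of $H^*_Z(pt)$ with $\mathcal Z_G$. Let $\mathcal D(G)$ be the category of $Z$-equivariant constructible complexes on $V$, with $\mathrm{Ext}_Z^*\otimes_{H^*_Z(pt)}\mathcal Z_G$ as morphisms. Shifts may be ignored in it.

For any $P=MU\in\mathcal P(M)$, a $T_M$-stable subspace $E$ of $\mathfrak h$ splits by weights as $E_U\oplus E_M\oplus E_{\overline U}$. Put $E_{\overline P}=E_M\oplus E_{\overline U}$. We write $e(E)$ for the equivariant Euler class.

For the inclusions $b:V_M\to V_{\overline P}$ and $a:V_{\overline P}\to V$, the hyperbolic restriction [Br] is
$$\mathrm{Res}_P=b^*a^!:\mathcal D(G)\to\mathcal D(M).$$
Its left adjoint $\mathrm{Ind}_P$ is inverse image to $Z\times^{Z_{\overline P}}V_{\overline P}$, followed by direct image to $V$. Here $Z_{\overline P}=Z_M\exp\mathfrak z_{\overline U}$. Both functors are transitive. The Thom isomorphism identifies $\mathrm{Res}_P\mathbb C_V$ with $\mathbb C_{V_M}$.

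Put $\mathcal S_Q=\mathrm{Ind}_Q\mathbb C$ for $Q\in\mathcal P(M_1)$. The $S$-module $\mathrm{Hom}(\mathcal S_Q,\mathbb C_V)$ is free of rank one, generated by the Gysin morphism.

Let $\mathcal S(G)$ be the category of summands of finite sums of the $\mathcal S_Q$. By the decomposition theorem, its indecomposable objects are simple perverse sheaves. It contains $\mathbb C_V$, as one sees by choosing $Q$ with $V_{\overline Q}=V$.

The functor $\mathrm{Res}_P$ maps $\mathcal S(G)$ to $\mathcal S(M)$. Indeed, hyperbolic restriction commutes with proper direct images, and the $T_M$-fixed locus of the smooth variety $Z\times^{Z_{\overline Q}}V_{\overline Q}$ is a disjoint union of varieties of the same kind for $M$.

**1.6.** For each $\lambda\in W\nu$ choose $v\in W$ with $\lambda=v\nu$. Put $Q_\lambda=v^{-1}P_1v$ and identify $S$ with $S_\lambda$ through $v$. Then $I_{Q_\lambda}\simeq i_{P_1}^G(\sigma\otimes S_\lambda)$. Put $\widehat S=\bigoplus_\lambda S_\lambda$. We will use the following known result.

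*Each of the algebras $\mathrm{End}(\bigoplus I_{Q_\lambda})$ and $\mathrm{End}(\bigoplus\mathcal S_{Q_\lambda})^{op}$ is the completion at $W\nu$ of a twisted graded Hecke algebra for $(R,W)$ with parameters $1$.*

This means that it is free over $\widehat S$, with a basis $(N_v)_{v\in W}$ spanning a twisted group algebra of $W$, and that for $f\in\widehat S$, $\gamma\in\Gamma$ and $\alpha$ simple in $R^+$,
$$N_\gamma f=\gamma(f)N_\gamma,\qquad N_{s_\alpha}^2=1,\qquad N_{s_\alpha}f-s_\alpha(f)N_{s_\alpha}=\frac{s_\alpha(f)-f}{\alpha}.$$

For the first algebra this is [So1, Theorem B and §7], the roots and parameters being given by **1.3**. For the second it is due to Lusztig [Lu] when $H$ is connected, and to [AMS], [So2] in general.

&nbsp;

**2.** In this section we translate parabolic induction and the intertwining operators into operations on sheaves. The Whittaker functor fixes all normalizations.

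Choose generators of the $S$-modules $\mathrm{Wh}(I_Q)$ and $\mathrm{Hom}(\mathcal S_Q,\mathbb C_V)$.

**2.1 Proposition:** *For $Q,Q'\in\mathcal P(M_1)$, the maps*
$$\mathrm{Hom}(I_Q,I_{Q'})\to\mathrm{End}_{\mathbb C}(S),\qquad \mathrm{Hom}(\mathcal S_{Q'},\mathcal S_Q)\to\mathrm{End}_{\mathbb C}(S),$$
*given by $\mathrm{Wh}$ and by $\mathrm{Hom}(\cdot,\mathbb C_V)$, are injective and have the same image.*

*Proof:* The images are $S$-bimodules, so they do not depend on the generators.

If $Q$ and $Q''$ define the same positive system in $R$, then $\mathcal S_Q=\mathcal S_{Q''}$, and $J_{Q''|Q}$ is an $S$-linear isomorphism by **1.3**. For $v\in W_\nu$ there are on both sides $v$-semilinear isomorphisms between the objects attached to $Q$ and to $vQv^{-1}$. It is therefore enough to show that the two algebras of **1.6** act faithfully on $\widehat S$, with the same image.

Over the fraction field of $\mathcal Z_G$, each algebra becomes a twisted crossed product for the faithful action of $W$, and so is simple. This gives faithfulness.

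The element $N_\gamma$ is invertible and $\gamma$-semilinear. Hence it acts as a unit times $\gamma$.

Let $\alpha$ be simple and $s=s_\alpha$. The relations show that $\alpha N_s+1$ is $s$-semilinear, with square $1-\alpha^2$. So it acts as $g\,s$, where $g\in\widehat S$ satisfies
$$g\cdot s(g)=1-\alpha^2,\qquad g\equiv1 \bmod\alpha .$$

We claim that $g$ is a unit at the points of $W\nu$ where $\alpha=1$. Write such a point as $s\lambda$, with $\alpha(\lambda)=-1$. As $\alpha$ is a unit there, every $s$-semilinear element of the algebra which goes from the $\lambda$-component to the $s\lambda$-component is a multiple of $\alpha N_s+1$ by an element of $S_{s\lambda}$. So it suffices to find one which acts invertibly.

For the first algebra, take $J_{sP_1s^{-1}|P_1}(\sigma_\lambda)$, followed by translation by a representative of $s$. It is regular by **1.3**. By (1.2.1) it acts on the Whittaker module by a unit times $(1-\alpha)/\alpha$, which is invertible at $\lambda$.

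For the second algebra, write $\lambda=v\nu$, $Q=v^{-1}P_1v$ and $Q'=(sv)^{-1}P_1(sv)$. Then $Z_{\overline{Q'}}=Z_{\overline Q}$, and $V_{\overline{Q'}}$ is a hyperplane in $V_{\overline Q}$. The Gysin morphism $\mathcal S_{Q'}\to\mathcal S_Q$ carries a generator to a generator. The claim follows.

Hence $g=h(1+\alpha)$ with $h$ a unit and $h\equiv1\bmod\alpha$. So $N_s$ acts as
$$hD_\alpha+\frac{h-1}{\alpha},\qquad\text{where}\quad D_\alpha=\frac{(1+\alpha)s-1}{\alpha}.$$
Both images are thus generated by $\widehat S$, $\Gamma$ and the $D_\alpha$. $\square$

**2.2.** The proposition identifies $\mathrm{Hom}(I_Q,I_{Q'})$ with $\mathrm{Hom}(\mathcal S_{Q'},\mathcal S_Q)$, compatibly with composition. So $\mathcal R(G)$ is equivalent to the category of linear functors $\Phi$ on $\mathcal S(G)$ whose values are finitely generated over $\mathcal Z_G$. The object $\pi(\Phi)$ attached to $\Phi$ satisfies
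$$\mathrm{Hom}(I_Q,\pi(\Phi))=\Phi(\mathcal S_Q),\qquad \mathrm{Wh}\,\pi(\Phi)=\Phi(\mathbb C_V).$$
The second identity holds by construction for $I_Q=\pi(\mathrm{Hom}(\mathcal S_Q,\cdot))$, and in general by exactness.

The irreducible representations $\pi$ correspond to the simple perverse sheaves $IC_\pi$ in $\mathcal S(G)$. The functor of $\pi$ is one-dimensional on $IC_\pi$. It vanishes on the other simple objects and on morphisms of positive degree.

This is the classification of [Lu] and [AMS]. The parameter $\psi_\pi$ is the one with semisimplification $\psi_{\sigma,\nu}$ whose monodromy lies in the dense orbit of the support of $IC_\pi$. It agrees with that of [H2], because the classification respects discrete series, tempered representations and Langlands quotients ([AMS], [So1, Theorem C]). The proofs below do not use this agreement.

For $M$, the equivalence respects unramified twists. To see this, write $S=S'\widehat\otimes\mathcal O$, using the usual complement to $\mathfrak t_M$ in $\mathfrak t$. The object $I^M_Q$ is the universal twist of its analogue over $S'$. Up to isogeny, $T_M$ is a direct factor of $Z_M$, and it acts trivially on $V_M$. So both spaces of morphisms come from their analogues over $S'$ by applying $\widehat\otimes\mathcal O$.

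We choose the generators over $S'$. These analogues then consist of the operators which preserve $S'$, and so they correspond to each other. Hence, if $\Phi_0$ is killed by the maximal ideal of $\mathcal Z_M$,
$$\pi(\Phi_0\otimes\mathcal O)=\pi(\Phi_0)_\zeta.\tag{2.2.1}$$

By a *rational transformation* between functors on $\mathcal R(M)$ we mean a quotient $z^{-1}\eta$, where $\eta$ is a natural transformation and $z\in\mathcal Z_M$ does not vanish identically on $\nu+\mathfrak t_M$. It can be evaluated on a family $\pi_\zeta$, over the fraction field of $\mathcal O$.

**2.3 Lemma:** *Let $F_1,F_2:\mathcal R(M)\to\mathcal R(G)$ be exact functors which take each $I_Q^M$ to a projective object. Suppose given isomorphisms $\mathrm{Wh}\circ F_i\simeq\mathrm{Wh}$. The case $M=G$ is allowed.*

*(i) A natural or rational transformation $F_1\to F_2$ is determined by its effect on $\mathrm{Wh}$.*

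*(ii) If $F_1I^M_Q$ and $F_2I^M_Q$ are $S$-linearly isomorphic for all $Q$, there is a unique isomorphism $F_1\simeq F_2$ inducing the identity of $\mathrm{Wh}$.*

*Proof:* By **2.1**, $\mathrm{Wh}$ is faithful on projective objects. A transformation is determined by its values on the $I_Q^M$. This gives (i).

For (ii), the given isomorphism acts on $\mathrm{Wh}(I^M_Q)$ by a unit of $S$. After rescaling we get an isomorphism $\eta_Q$ which acts by $1$. For $h:I^M_Q\to I^M_{Q'}$, the morphisms $\eta_{Q'}F_1(h)$ and $F_2(h)\eta_Q$ both induce $\mathrm{Wh}(h)$, so they are equal. One extends $\eta$ to all objects by means of projective presentations. $\square$

Apply (ii) to $i_P^G$, equipped with $\Omega_P$, and to $\Phi\mapsto\Phi\circ\mathrm{Res}_P$, equipped with the Thom isomorphism. Both take $I^M_Q$ to $I_{QU}$, the second by adjunction and transitivity. So, for every $P\in\mathcal P(M)$, we get a canonical identification
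$$i_P^G\pi(\Phi)=\pi(\Phi\circ\mathrm{Res}_P).\tag{2.3.1}$$

Put $e_P=e(V_U)\in\mathcal Z_M$. This class does not vanish identically on $\nu+\mathfrak t_M$. Let
$$c_P:\mathrm{Res}_P\mathcal F\to\mathcal F|_{V_M}$$
be the morphism which forgets supports.

The cone of $c_P$ is obtained functorially from the restriction of $\mathcal F$ to $V-V_{\overline P}$. On that set $e_P$ vanishes, because the projection to $V_U$ is a nowhere vanishing equivariant section. Hence $c_P$ becomes an isomorphism when $e_P$ is inverted. On the constant sheaf it is multiplication by $e_P$.

**2.4 Proposition:** *Let $P$ be standard and $P'\in\mathcal P(M)$. Under (2.3.1), one has the equality of rational transformations*
$$C\cdot J_{P'|P}=(e_{P'}^{-1}c_{P'})^{-1}\circ(e_P^{-1}c_P).$$

*Proof:* We first check that $J_{P'|P}$ is a rational transformation. On $I^M_Q$ it is $J_{QU'|QU}(\sigma_\lambda)$. Its poles lie on hyperplanes attached to roots outside $M$, and none of these contains $\nu+\mathfrak t_M$. So a single admissible denominator $z$ clears them for all $Q$.

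After extension to fractions, the morphisms between the $I^M_Q$ are combinations of intertwining operators and translations in $M$. By functoriality of the integrals they commute with $J_{P'|P}$. So $zJ_{P'|P}$ extends to a natural transformation. By the same functoriality, its value on a family $\pi_\zeta$ is $z$ times the usual operator.

The endomorphism ring of the functor $\mathrm{Wh}$ on $\mathcal R(M)$ is $\mathrm{End}(\mathbb C_{V_M})=\mathcal Z_M$. It acts faithfully on $\mathrm{Wh}(I^M_{P_1\cap M})$. So (1.2.1) says that the left-hand side induces the identity of $\mathrm{Wh}$. The right-hand side does so too, being the identity on the constant sheaf. Now apply **2.3** (i). $\square$

&nbsp;

**3.** We now evaluate these transformations on stalks and on vanishing cycles. This gives the functional equation and then the intertwining relation.

**3.1.** We consider two kinds of parameters $\psi$ with values in ${}^LM$.

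*Langlands parameters.* Here $\psi$ is defined on $W_F\times\mathrm{SL}_2(\mathbb C)$ and has semisimplification $\psi_{\sigma,\nu}$. Let $(x,h_1,y_1)$ be its $\mathfrak{sl}_2$-triple. We put $\phi=\psi$ and $\xi=0$.

*Arthur parameters.* Here $\psi$ is defined on $W_F\times\mathrm{SL}_2(\mathbb C)\times\mathrm{SL}_2(\mathbb C)$, and $\psi|_{W_F}=\psi_\sigma$. It gives commuting triples $(x,h_1,y_1)$ and $(x_2,h_2,y_2)$ in $\mathfrak h_M$. After conjugation, $\nu=(h_1+h_2)/2$ lies in $a^*_{M_1}$. We put
$$\phi(\gamma,g)=\psi(\gamma,g,1)\,|\gamma|^{h_2/2},\qquad \xi=(y_2,\cdot)\in V^*,$$
for an invariant non degenerate form $(\cdot,\cdot)$.

In both cases $x\in V_M$. The centralizer $S_\psi$ of $\psi$ in $\widehat G$ lies in $Z$, contains $T_M$ and fixes $\xi$. It preserves the slice
$$\Sigma=x+E,\qquad E=V\cap\ker\mathrm{ad}\,y_1,$$
which is transversal to the orbit of $x$. The form $\xi$ vanishes on $[\mathfrak z,x]$, and in particular at $x$.

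For $\mathcal F\in\mathcal D(G)$, consider the stalk
$$\big(R\Gamma_{\{\mathrm{Re}\,\xi\geq0\}}(\mathcal F|_\Sigma)\big)_x .$$
This is the stalk of the vanishing cycles of $\xi$ [KaSc, §8.6]. For $\xi=0$ it is $\mathcal F_x$.

Let $\Phi_0^G(\mathcal F)$ be its total cohomology, a representation of $\pi_0(S_\psi)$. Let $\Phi^G(\mathcal F)$ be its $T_M$-equivariant cohomology, completed to an $\mathcal O$-module. Put
$$\Pi^G_\psi=\pi(\Phi^G_0),\qquad \Pi^G_\psi(\zeta)=\pi(\Phi^G).$$

The same definitions apply to $M$. By the Künneth formula and (2.2.1), $\Pi^M_\psi(\zeta)$ is the family of twists $(\Pi^M_\psi)_\zeta$.

**3.2 Lemma:** *(i) On $\mathcal S(G)$, the values of $\Phi^G$ are free over $\mathcal O$, and they specialize to those of $\Phi^G_0$ at $\zeta=0$.*

*(ii) If $\psi$ is a Langlands parameter, every irreducible $\pi\in\mathcal R(G)$ with $\psi_\pi=\psi$ embeds in $\Pi^G_\psi$.*

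*(iii) If $\psi$ is an Arthur parameter, then near $x$ the vanishing cycles of any $\mathcal F|_\Sigma$ are supported in $\{x\}$, and*
$$\Pi^G_\psi=\bigoplus_\pi\pi\otimes\rho_\pi,\qquad\rho_\pi=\Phi^G_0(IC_\pi).$$

*The same holds for $M$.*

*Proof:* (iii) We recall why $(x,\xi)$ is a generic conormal vector (cf. [CFMMX]). Decompose $\mathfrak h$ under the two copies of $\mathrm{SL}_2$. Let $n$ be the number of irreducible summands whose two tensor factors have the same dimension.

The centralizer of $x$ and $y_2$ in $\mathfrak z$ has dimension $n$. The number $\dim\mathfrak z-\dim V$ is the dimension of the invariants of the diagonal $\mathrm{SL}_2$, which is also $n$. So the $Z^\circ$-orbit of $(x,\xi)$ has dimension $\dim V$, and it is open in the conormal bundle of $Z^\circ x$.

The closure of any other conormal bundle meets this one in an invariant subset of smaller dimension. It therefore does not contain $(x,\xi)$.

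Consequently $x$ is an isolated stratified critical point of $\xi|_\Sigma$, which proves the assertion on supports. Restriction to $\Sigma$ and vanishing cycles preserve perversity up to a fixed shift. So all the $\Phi_0^G(IC_\pi)$ lie in one and the same degree. Morphisms of positive degree between the $IC_\pi$ then act by zero, and the decomposition follows.

(i) The spectral sequence of equivariant cohomology degenerates. For Arthur parameters this follows from what precedes. For Langlands parameters it follows from the vanishing of the odd cohomology of fixed loci in Springer fibres [DLP].

(ii) The stalk of $IC_\pi$ at $x$ is non zero and lies in degree $-\dim Zx$. No perverse sheaf has a stalk at $x$ in a higher degree. So this stalk is killed by the morphisms of positive degree, and it gives a $\pi$-isotypic subobject. $\square$

The $\pi$ with $\rho_\pi\ne0$ in (iii) form Vogan's packet of $\psi$ in $\mathcal R(G)$. If $\psi$ is trivial on the second $\mathrm{SL}_2$, then $\Sigma=\{x\}$. In that case $\rho_\pi$ is the irreducible representation which labels $\pi$ in its tempered $L$-packet.

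Restriction to $\Sigma_M=x+E_M$ defines a map $\mathrm{res}:\Phi^G(\mathcal F)\to\Phi^M(\mathcal F|_{V_M})$. It does not depend on a parabolic subgroup.

**3.3 Lemma:** *For each $P=MU\in\mathcal P(M)$ there is a canonical transformation $k_P:\Phi^M\circ\mathrm{Res}_P\to\Phi^G$ with the following properties.*

*(i) Over the fraction field of $\mathcal O$, the maps $k_P$ and $\mathrm{res}$ are invertible, and*
$$\Phi^M(e_P^{-1}c_P)=e(E_U)^{-1}\,\mathrm{res}\circ k_P .$$

*(ii) If $E_U=0$, or if $\psi$ is an Arthur parameter, then $k_P$ is an isomorphism.*

*Proof:* Put $\mathfrak c=[y_1,V]$. This is an $S_\psi$-stable complement in $\mathfrak z$ to the centralizer of $x$, and $V=[\mathfrak c,x]\oplus E$. So $e_P$ restricts to $e(\mathfrak c_U)e(E_U)$ in $\mathcal O$.

The map
$$\mathfrak c\times\Sigma\to V,\qquad(Y,X)\mapsto\mathrm{Ad}(\exp Y)X,$$
is $S_\psi$-equivariant and is a local isomorphism at $(0,x)$. It pulls $\mathcal F$ back to $\mathbb C\boxtimes\mathcal F|_\Sigma$. Near $(0,x)$ it identifies $\mathfrak c_{\overline P}\times\Sigma_{\overline P}$ with $V_{\overline P}$, where $\Sigma_{\overline P}=x+E_{\overline P}$.

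We may compute equivariant cohomology with the maximal compact subgroup of $T_M$, and so work near $x$. There the Thom isomorphism for $\mathfrak c_{\overline P}\subseteq\mathfrak c$ gives
$$(\mathrm{Res}_P\mathcal F)|_{\Sigma_M}\simeq R\Gamma_{\Sigma_{\overline P}}(\mathcal F|_\Sigma)|_{\Sigma_M}.$$
Under this isomorphism, $c_P$ is $e(\mathfrak c_U)$ times the morphism which forgets supports on $\Sigma$.

A cocharacter of $T_M$ contracts $\Sigma_{\overline P}$ to $\Sigma_M$. For equivariant complexes, restriction to $\Sigma_M$ is therefore direct image under the projection $p:\Sigma_{\overline P}\to\Sigma_M$. As $\xi=\xi\circ p$, this functor commutes with $R\Gamma_{\{\mathrm{Re}\,\xi\ge0\}}$.

Put $\mathcal G=R\Gamma_{\{\mathrm{Re}\,\xi\geq0\}}(\mathcal F|_\Sigma)$. We have shown that $\Phi^M(\mathrm{Res}_P\mathcal F)$ is the completed equivariant cohomology of $(R\Gamma_{\Sigma_{\overline P}}\mathcal G)_x$. We define $k_P$ by forgetting supports:
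$$(R\Gamma_{\Sigma_{\overline P}}\mathcal G)_x\to\mathcal G_x.\tag{3.3.1}$$

Then $\Phi^M(c_P)=e(\mathfrak c_U)\,\mathrm{res}\circ k_P$, which is the formula in (i). The cone of (3.3.1) is killed by $e(E_U)$, for the reason given before **2.4**. So $k_P$ is invertible over the fraction field. As the same is true of $\Phi^M(c_P)$, it is true of $\mathrm{res}$.

If $E_U=0$, then $\Sigma_{\overline P}=\Sigma$ and (3.3.1) is the identity.

Let now $\psi$ be an Arthur parameter. Let $\mathcal G^0$ be the restriction of $\mathcal G$ to $\Sigma^0=\{\xi=0\}$, which is the complex of vanishing cycles. The map (3.3.1) factors as
$$(R\Gamma_{\Sigma_{\overline P}}\mathcal G)_x\longrightarrow(R\Gamma_{\Sigma_{\overline P}\cap\Sigma^0}\,\mathcal G^0)_x\longrightarrow\mathcal G^0_x .$$
The first arrow is the base change morphism. It is an isomorphism, because hyperbolic restriction commutes with the vanishing cycles of an invariant function ([Ri], [Na, §5.4]; this is a consequence of [Br]). The second arrow is an isomorphism, because near $x$ the complex $\mathcal G^0$ is supported in $\{x\}$ by **3.2** (iii). $\square$

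**3.4 Theorem:** *Assume (A) and (B), and let $\psi$ be as in **3.1**. For $P\in\mathcal P(M)$ there are $\mathcal O$-linear $G$-morphisms*
$$j_P:\ i_P^G\big((\Pi^M_\psi)_\zeta\big)\to\Pi^G_\psi(\zeta),$$
*invertible over the fraction field of $\mathcal O$, with the following properties.*

*(i) For $P$ standard and $P'\in\mathcal P(M)$, one has $j_{P'}\circ R_{P'|P}(\zeta)=j_P$.*

*(ii) If $\psi$ is a Langlands parameter, then $\mathrm{Wh}(j_P)=L(1,\tilde r_P\circ\psi_\zeta)^{-1}\Omega_P$. The map $j_P$ is an isomorphism if and only if $L(s,\tilde r_P\circ\psi)$ is regular at $s=1$.*

*(iii) If $\psi$ is an Arthur parameter, every $j_P$ is an isomorphism. The operator $R_{P'|P}(\zeta)$ is holomorphic and invertible at $\zeta=0$.*

*Proof:* The function $L(s,\tilde r_P\circ\phi_\zeta)$ is the $L$-function of $W_F$ acting through $\psi_{\sigma,\nu+\zeta}$ on the kernel of $\mathrm{ad}\,x$ in $Lie({}^L\overline U)$.

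As $\psi_\sigma$ is bounded and $\nu$ is real, the factors which are singular at $(s,\zeta)=(1,0)$ come from the space
$$\{Y\in\mathfrak h_{\overline U}\mid[x,Y]=0,\ [\nu,Y]=-Y\}.$$
This space is dual to $V_U/[\mathfrak z_U,x]\simeq E_U$. So, up to a unit of $\mathcal O$,
$$L(1,\tilde r_P\circ\phi_\zeta)^{-1}=\prod_\beta\big(1-q^{\beta(\zeta)}\big),$$
where $q$ is the order of the residue field and $\beta$ runs over the weights of $T_M$ in $E_U$. Hence
$$\omega_P(\zeta)=L(1,\tilde r_P\circ\phi_\zeta)\,e(E_U)$$
is a unit of $\mathcal O$. Using (2.3.1), we define $j_P=\omega_P^{-1}k_P$.

By **2.4** and **3.3** (i), after cancelling $\mathrm{res}$,
$$e(E_{U'})^{-1}k_{P'}\circ C(\nu+\zeta)J_{P'|P}=e(E_U)^{-1}k_P .$$
Dividing by $L(1,\tilde r_P\circ\phi_\zeta)$ and using (1.2.2) gives (i).

For $\xi=0$ and $\mathcal F=\mathbb C_V$, the map (3.3.1) is multiplication by $e(E_U)$. This gives the formula in (ii) and the necessity of the condition. The condition says that $E_U=0$, so it is sufficient by **3.3** (ii).

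In case (iii), the $j_P$ are isomorphisms by **3.3** (ii). So the meromorphic operator $R_{P'|P}=j_{P'}^{-1}j_P$ and its inverse have power series expansions at $0$. $\square$

By **3.2** (ii), the equation (i) restricts to $i_P^G\pi_\zeta$ for every irreducible $\pi\in\mathcal R(M)$, with $\psi=\psi_\pi$. It determines the operator there, since $j_{P'}$ is injective. If $\pi$ is generic and one applies $\mathrm{Wh}$, it says that the local coefficient of $\pi_\zeta$ is $\kappa^{-1}\gamma(0,r\circ\psi_{\pi,\zeta},\psi_F)$, in accordance with [H3].

**3.5.** Let $\psi$ be an Arthur parameter and let $u\in S_\psi$ normalize $T_M$. It defines an element $w$ of $N_G(M)/M$, which we represent so that it preserves the positive roots of $M$. Then $\tilde w$ preserves the pinning of $M$.

To form a self-intertwining operator one needs an isomorphism $\tilde w\Pi^M_\psi\to\Pi^M_\psi$. We extend the usual Whittaker normalization of this isomorphism to the non generic members of the packet.

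Consider the two autoequivalences $\pi\mapsto\tilde w\pi$ and $\pi(\Phi)\mapsto\pi(\Phi\circ u^*)$ of $\mathcal R(M)$. Both commute with $\mathrm{Wh}$.

Modulo $Z_M^\circ$, the element $u$ normalizes $T$ and defines some $v\in W_\nu$. By (B), $v$ has a representative in $M\tilde w$ which fixes the class of $\sigma$. So both functors take $I^M_Q$ to $I^M_{vQv^{-1}}$, semilinearly with respect to $v$. By **2.3** (ii) there is a unique natural isomorphism
$$a_u:\tilde w\,\pi(\Phi)\to\pi(\Phi\circ u^*)$$
which is compatible with $\mathrm{Wh}$.

As $u$ fixes $x$ and $\xi$ and preserves $\Sigma_M$, one has $\Phi^M_0\circ u^*=\Phi^M_0$ canonically. So $a_u$ gives
$$\Pi^M_\psi(u):\tilde w\Pi^M_\psi\to\Pi^M_\psi .$$

This map depends only on the automorphisms of $M$ and $\widehat M$ involved, and not on $G$. On a generic tempered member it preserves the Whittaker functional. For $u\in\widehat M$ it is the natural action $\bigoplus1\otimes\rho_\pi(u)$, by the uniqueness of $a_u$.

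For $P$ standard and $P'=w^{-1}Pw$, put
$$R_P(u)=i_P^G(\Pi^M_\psi(u))\circ\ell(\tilde w)\circ R_{P'|P}(0).$$

**3.6 Theorem:** *Assume (A) and (B), and let $\psi$ be an Arthur parameter as in **3.1**. The isomorphism*
$$j_P(0):i_P^G\Pi^M_\psi\to\Pi^G_\psi=\bigoplus_\pi\pi\otimes\rho_\pi$$
*carries $R_P(u)$ to $\bigoplus1\otimes\rho_\pi(u)$, for every $u\in S_\psi$ normalizing $T_M$. In particular, for $f\in C_c^\infty(G)$,*
$$\mathrm{tr}\big(R_P(u)\,(i_P^G\Pi^M_\psi)(f)\big)=\sum_\pi\mathrm{tr}\,\rho_\pi(u)\ \mathrm{tr}\,\pi(f).$$

*Proof:* For $\mathcal F\in\mathcal D(G)$, equivariance under $u\in Z$ gives a natural isomorphism
$$t_u:\mathrm{Res}_{P'}\mathcal F\to u^*\mathrm{Res}_P\mathcal F .$$
It respects the Thom isomorphisms, since $u$ acts complex linearly.

By (2.3.1), we now have two natural isomorphisms from $i_{P'}^G\pi(\Phi)$ to $i_P^G\pi(\Phi\circ u^*)$, namely $\Phi(t_u)$ and $i_P^G(a_u)\circ\ell(\tilde w)$. The first induces the identity of $\mathrm{Wh}$. So does the second, because $w_{P'}=w$ and hence $\Omega_{P'}=\Omega_P\circ\ell(\tilde w)$. They are equal by **2.3** (i). Thus
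$$R_P(u)=\Phi^M_0(t_u)\circ R_{P'|P}(0).$$

The element $u$ preserves $x$, $\xi$, $\Sigma$ and $\mathfrak c$, and it carries the weight spaces of $P'$ to those of $P$. The construction in **3.3** uses nothing else. So, at $\zeta=0$,
$$k_P\circ\Phi^M_0(t_u)=u\circ k_{P'} .$$

Since $u$ also centralizes $\phi$, we have $\omega_P(w\zeta)=\omega_{P'}(\zeta)$, and so $\omega_P(0)=\omega_{P'}(0)$. The last equality therefore holds with $j$ in place of $k$. With **3.4** (i) we get, at $\zeta=0$,
$$j_P\circ R_P(u)=u\circ j_{P'}\circ R_{P'|P}=u\circ j_P .\qquad\square$$

**3.7 Corollary:** *Under the same assumptions, $i_P^G\tau$ is semisimple for every $\tau$ in the packet of $\psi$ in $\mathcal R(M)$. The packet of $\psi$ in $\mathcal R(G)$ consists of the constituents of these representations. More precisely,*
$$\rho_\pi|_{S_\psi\cap\widehat M}\simeq\bigoplus_\tau\rho_\tau^{\oplus[\,i_P^G\tau\,:\,\pi\,]} .$$
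*The map $u\mapsto R_P(u)$ is a homomorphism, and $R_P(u)=1$ if $u\in S_\psi^\circ$.*

*Proof:* The representation $i_P^G\tau$ is a summand of $\Pi^G_\psi$, which is semisimple. The formula is **3.6** for $u\in S_\psi\cap\widehat M$. The last assertion holds because each $\rho_\pi$ is a representation of $\pi_0(S_\psi)$. $\square$

&nbsp;

**4.** We end with some remarks on the hypotheses and on the range of the results.

**4.1.** Suppose that $M_1$ is a maximal torus, and let $\psi_\sigma$ be the parameter of the character $\sigma$. Then (A) holds by [KeSh] and [Sh, 3.5]. Assumption (B) holds because the correspondence for tori is a functorial bijection.

So Theorems **3.4** and **3.6** are unconditional for the constituents of the principal series of any quasi-split group, in any residual characteristic and for any intermediate Levi subgroup $M$. This includes the Iwahori-spherical members of the packets of all unramified Arthur parameters of the split exceptional groups.

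**4.2.** Let $\theta$ be an $F$-automorphism of $G$ of finite order which preserves the pinning, and $\widehat\theta$ the corresponding automorphism of $\widehat G$. Assume that (B) holds in $G\rtimes\langle\theta\rangle$. Let $u\in\widehat G\rtimes\widehat\theta$ fix $\psi$ and normalize $T_M$. It determines $w$ such that $\tilde w\theta$ preserves $M$ and its pinning.

The construction of **3.5** gives $\Pi^M_\psi(u)$. Applied to $G$ itself, it gives $\Pi^G_\psi(u):\theta\Pi^G_\psi\to\Pi^G_\psi$. Define $R_P(u)$ as before, with $P'=\theta^{-1}(w^{-1}Pw)$ and with $f\mapsto f(\theta^{-1}(\tilde w^{-1}\,\cdot))$ in place of $\ell(\tilde w)$.

Tits representatives and Jacquet integrals are $\theta$-equivariant. So this map is again compatible with $\Omega_{P'}$ and $\Omega_P$. By **2.3** (i) it again agrees with transport of sheaves by $u$. The proof of **3.6** then gives
$$j_P\circ R_P(u)=\Pi^G_\psi(u)\circ j_P .$$
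This is the twisted intertwining relation, which for $\mathrm{GL}_n$ is one of the main theorems of [AGIKMS].

**4.3.** Arthur's conjecture asks for more than we have proved. A packet may also contain representations with non generic cuspidal support, and representations of inner forms of $G$. The Whittaker functor vanishes on their blocks or is not defined there, so **2.3** does not apply, and we make no claim about them.

Our packets and the representations $\rho_\pi$ are defined geometrically. We do not prove that their members are unitary, or that they satisfy the endoscopic character identities.
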